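# Mixed correlators of the Jacobi β-ensemble and double b-Hurwitz numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruzza expressed the correlators $\mathbb E\prod_j\operatorname{tr}x^{k_j}$ of the Jacobi β-ensemble through single $b$-Hurwitz numbers when all $k_j$ have the same sign. We remove this restriction for every $\beta>0$: each mixed correlator is a finite sum of products of three double $b$-Hurwitz numbers. After a shift of the observables, the genus expansion has nonnegative integer coefficients. We also allow poles at all three singular points $0,1,\infty$ at once. Such correlators are monotone $b$-Hurwitz numbers glued to a polynomial vertex. We compute this vertex recursively for all $\beta$, and identify it with a count of coloured bipartite maps for $\beta=1,2$.

## 1. Introduction

### 1.1 Notation

Put $\alpha=2/\beta$ and $b=\alpha-1$. Let $\mathbb E$ be expectation for the probability density on $(0,1)^n$ proportional to
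$$\prod_i x_i^{c/\alpha-1}(1-x_i)^{d/\alpha-1}\prod_{i<j}|x_i-x_j|^{\beta}.$$
Write $\operatorname{tr}f=\sum_i f(x_i)$ and $C_{k_1,\dots,k_\ell}=\mathbb E\prod_j\operatorname{tr}x^{k_j}$ for $k_j\in\mathbb Z$. Joint cumulants are denoted by $\kappa$.

Throughout, $(P,Q,R)$ is an ordering of $\{0,1,\infty\}$. Set
$$u_0=\alpha-c,\quad u_1=\alpha-d,\quad u_\infty=c+d+2n-2,\qquad m_P=n+b-u_P,\qquad v_P=-1/u_P .$$
Then
$$u_0+u_1+u_\infty=2(n+b),\qquad u_P=m_Q+m_R. \tag{1}$$

Let $\Lambda=\mathbb R[p_1,p_2,\dots]$ be the ring of symmetric functions, with $\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}\alpha^{\ell(\lambda)}z_\lambda$. For a function $\xi$ of one variable, $F(\xi)$ means $F(\xi(x_1),\dots,\xi(x_n))$. Let $J_\lambda$ be the Jack function, normalized so that $p_1^{|\lambda|}$ has coefficient $1$. For a rational function $G(t)$ define
$$\widehat G J_\lambda=\prod_{(i,j)\in\lambda}G\big(\alpha(j-1)-(i-1)\big)\,J_\lambda,\qquad \widehat G p_\lambda=\sum_\mu h_G(\lambda,\mu)\,p_\mu .$$
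The operators $\widehat G$ commute and are self-adjoint. We write $\Theta_u$ for $\widehat G$ when $G=u+t$.

By the Cauchy identity, $h_G(\lambda,\mu)/(\alpha^{\ell(\lambda)}z_\lambda)$ is the $G$-weighted **double $b$-Hurwitz number** of Chapuy and Dołęga [CD], summed over genera. The single numbers of [R] are the case $\mu=1^{|\lambda|}$. The weight $1/(u+t)$ gives the monotone numbers.

The specialization $\mathrm{ev}_m:p_k\mapsto m$ sends $J_\lambda$ to its $\Theta_m$-eigenvalue [St]. Hence the functional $\mathcal B_m=\mathrm{ev}_n\Theta_m$ satisfies
$$\mathcal B_m(p_\lambda)=h_{(n+t)(m+t)}(\lambda,1^{|\lambda|}).$$
This is the $b$-weighted count of bipartite maps with face profile $\lambda$ and vertex weights $n,m$ [CD].

### 1.2 Previous results

In this notation, the main theorem of Ruzza [R] states
$$C_\lambda=h_{\frac{(n+t)(m_0+t)}{u_\infty+t}}(\lambda,1^{|\lambda|}),\qquad C_{-\lambda}=h_{\frac{(n+t)(m_\infty+t)}{u_0+t}}(\lambda,1^{|\lambda|}). \tag{2}$$
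It rests on Kadell's integral [K] and extends the $\beta=2$ results of [CDO, GGR2]. Chidambaram, Dołęga and Osuga [ChDO] then showed that refined topological recursion computes the positive correlators. Sushkov [Su] extended the first formula in (2), for $\beta=2$, to an arbitrary interval. These results all concern observables with a pole at a single point.

For mixed signs, Gisonni, Grava and Ruzza [GGR1] found generating functions in the Laguerre case with $\beta=2$. They proved an integrality statement and conjectured a sharper one. For all $\beta$, the AFLT integral [AFLT, ARW] evaluates the average of a Jack polynomial in $1/x$ times a plethystically shifted Jack polynomial in $x$. This determines the mixed correlators as double sums over Jack functions, but does not allow a pole at $x=1$. The existence of $1/n$ expansions in the one-cut regime is due to Borot and Guionnet [BG].

To our knowledge, no Hurwitz interpretation of the mixed correlators was known, even for $\beta=2$.

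### 1.3 New results

Let $\Gamma_m$ be the automorphism $p_k\mapsto p_k+m$ of $\Lambda$.

**Theorem A (arbitrary signs).** For all $\beta>0$ and $F,F'\in\Lambda$,
$$\mathbb E\big[F(x)F'(1/x)\big]=\Big\langle \Gamma_{m_0}\Theta_n\Theta_{u_\infty}^{-1}F,\ \ \Theta_{m_1}\Theta_n^{-1}\,\Gamma_{m_\infty}\Theta_n\Theta_{u_0}^{-1}F'\Big\rangle. \tag{3}$$
Equivalently, for all partitions $\lambda,\mu$,
$$C_{\lambda,-\mu}=\sum_{|\nu|=|\tilde\nu|}\alpha^{\ell(\nu)}z_\nu\; S^{\infty,0}_\lambda(\nu)\; h_{\frac{m_1+t}{n+t}}(\tilde\nu,\nu)\; S^{0,\infty}_\mu(\tilde\nu), \tag{4}$$
where
$$S^{P,Q}_\lambda(\nu)=\sum_\sigma \frac{z_{\sigma\cup\nu}}{z_\sigma z_\nu}\,m_Q^{\ell(\sigma)}\,h_{\frac{n+t}{u_P+t}}(\lambda,\sigma\cup\nu).$$
The apparent poles coming from $\Theta_n^{-1}$ cancel.

If $\lambda$ or $\mu$ is empty, only $\nu=\tilde\nu=\varnothing$ contributes, and (4) reduces to (2).

Next, let $\xi_{PR}$ be the Möbius function with pole $P$, zero $R$ and value $1$ at $Q$. For example,
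$$\xi_{\infty0}=x,\quad \xi_{\infty1}=1-x,\quad \xi_{0\infty}=\frac1x,\quad \xi_{01}=1-\frac1x,\quad \xi_{1\infty}=\frac1{1-x}.$$
Give $n$ and $m_P$ *weight* $1$, and $v_P$ weight $-1$. When the $m_P$ and $u_P$ grow like $n$, the weight records the order in $n$.

**Theorem B (any two poles; positivity).** For all $\beta>0$,
$$\mathbb E\big[p_\lambda(\xi_{PR})\,p_\mu(\xi_{QR})\big]=\sum_{\nu,\tilde\nu}h_{\frac1{u_P+t}}(\lambda,\nu)\;h_{\frac1{u_Q+t}}(\mu,\tilde\nu)\;\mathcal B_{m_R}(p_{\nu\cup\tilde\nu}). \tag{5}$$
If each of $X_1,\dots,X_\ell$ has the form $\operatorname{tr}(-\xi_{PR})^k$ or $\operatorname{tr}(-\xi_{QR})^k$ with $k\ge1$, then
$$\kappa(X_1,\dots,X_\ell)=\alpha^{\ell-1}\sum_{i,j\ge0}\alpha^ib^j\,W_{i,j}. \tag{6}$$
Here $W_{i,j}\in\mathbb Z_{\ge0}[n,m_R,v_P,v_Q]$ is independent of $\beta$ and homogeneous of weight $2-\ell-2i-j$. The series converges for large $|u_P|,|u_Q|$.

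For $\beta=2$, Jucys–Murphy elements make (5) concrete. Fix $\sigma\in\mathfrak S_{|\lambda|}\times\mathfrak S_{|\mu|}$ of type $(\lambda,\mu)$. Then $\mathbb E[p_\lambda(x-1)\,p_\mu(1/x-1)]$ counts the factorizations
$$\sigma\,\tau_1\cdots\tau_r\,\tau_1'\cdots\tau_s'=\pi\pi'\quad\text{in }\mathfrak S_{|\lambda|+|\mu|},$$
where $(\tau_i)$ and $(\tau_i')$ are monotone sequences of transpositions in the two factors. The weight is $v_\infty^{|\lambda|+r}v_0^{|\mu|+s}n^{\#\pi}m_1^{\#\pi'}$, where $\#$ counts cycles.

Now put $\xi_0=1/x$, $\xi_1=1/(1-x)$ and $\xi_\infty=x$.

**Theorem C (three poles).**

(a) For all $\beta>0$,
$$\mathbb E\prod_Pp_{\lambda^P}(\xi_P)=\sum_{\mu^0,\mu^1,\mu^\infty}V_{\mu^0\mu^1\mu^\infty}\prod_Ph_{\frac1{u_P+t}}(\lambda^P,\mu^P), \tag{7}$$
with $V_{\mu^0\mu^1\mu^\infty}\in\mathbb Z[b,n,c,d]$. These polynomials are obtained from $V_{\mu\nu\varnothing}=\mathcal B_{m_\infty}(p_{\mu\cup\nu})$ by the explicit rules (R0)–(R3) of §6.1.

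(b) Let $\beta\in\{1,2\}$. Fix reals $y_0<y_1<y_\infty$, and let $z$ be the Möbius function with $z(P)=y_P$. Replace $\xi_P$ by $1/(z-y_P)$, which is an affine function of $\xi_P$. Put $\omega_{PR}=1/(y_Q-y_P)$ and $\omega_{PP}=0$. Then (7) holds with
$$V_{\mu^0\mu^1\mu^\infty}=\sum_M n^{\#\{\text{black vertices}\}}\prod_{\text{white vertices }w}\ \sum_R m_R\prod_{\text{corners }e\text{ at }w}\omega_{\mathrm{col}(e)\,R}. \tag{8}$$
The maps $M$ are built as follows. For each part $k$ of $\mu^P$, take an oriented $2k$-gon of colour $P$, with labelled sides and alternately black and white vertices. Glue all sides in pairs so that vertex colours match. For $\beta=2$, keep only gluings compatible with the orientations. A corner has the colour of its polygon.

**Theorem D (integrality).** For all $\beta>0$ and $f_j\in\mathbb Z[x,1/x,1/(1-x)]$, the cumulant $\kappa(\operatorname{tr}f_1,\dots,\operatorname{tr}f_\ell)$ has an expansion (6), convergent when all $|u_P|$ are large. Here $W_{i,j}$ is an integer polynomial in $n$, the $m_P$ and the $v_P$, of weight $2-\ell-2i-j$.

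For the Laguerre ensemble $\prod y_i^{c/\alpha-1}e^{-y_i/\alpha}\prod_{i<j}|y_i-y_j|^\beta$, the same holds for $\kappa(\operatorname{tr}y^{k_1},\dots,\operatorname{tr}y^{k_\ell})$ with arbitrary integers $k_r$. In that case $W_{i,j}\in\mathbb Z[n,m_0,v_0]$ has weight $2-\ell-2i-j+\sum k_r$.

For $\beta=2$ and $m_0=\gamma n$, the Laguerre statement gives
$$n^{\ell-2-\sum k_r}\kappa\in\mathbb Z[\gamma,(\gamma-1)^{-1}][[n^{-2}]].$$
This is the conjecture stated after Proposition 1.3 of [GGR1].

For three poles and $\beta\notin\{1,2\}$ we obtain a finite recursion, but no closed sum like (8). We claim positivity only in Theorem B.

We prove all identities for large $c,d$. The exact formulas extend by analyticity wherever the integrals converge, with their right sides read as rational functions.

## 2. Content operators in $n$ variables

Let $s_{ij}$ exchange $x_i$ and $x_j$. On $\mathcal R=\mathbb R[x_i,1/x_i,1/(1-x_i):i\le n]$ consider the commuting Dunkl operators and the first Cherednik operator:
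$$D_i=\alpha\partial_i+\sum_{j\ne i}\frac{1-s_{ij}}{x_i-x_j},\qquad Y=\alpha x_1\partial_1+\sum_{j>1}\frac{x_j}{x_1-x_j}(1-s_{1j}).$$
Direct calculation gives
$$D_1x_1=n+b+Y,\qquad Yx_1=x_1(\alpha+Y)+\sum_{j>1}s_{1j}x_1,\qquad D_1\big[f(1/x)\big]=-(x_1Yf)(1/x). \tag{9}$$

We use two standard facts.

**(F1)** [KS; see also BR, §3] The nonsymmetric Jack polynomials $E_\eta$, $\eta\in\mathbb Z_{\ge0}^n$, form a basis of $\mathbb R[x_1,\dots,x_n]$, and
$$YE_\eta=\big(\alpha\eta_1-\#\{j:\eta_j>\eta_1\}\big)E_\eta,\qquad E_{(\eta_2,\dots,\eta_n,\eta_1+1)}=x_nE_\eta(x_n,x_1,\dots,x_{n-1}).$$
The span $U_\lambda$ of the $E_\eta$ with $\eta$ a rearrangement of $\lambda$ is $\mathfrak S_n$-stable and contains $J_\lambda(x)$.

**(F2)** [BF] For $F,F'\in\Lambda$,
$$F(D)F'(x)\big|_{x=0}=\langle\Theta_nF,F'\rangle.$$
This is equivalent to the Jack expansion of the type A Bessel function.

Extend $\widehat G$ to all polynomials by letting it act on $U_\lambda$ by its eigenvalue on $J_\lambda$.

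**Lemma 1.** The operator $\widehat G$ commutes with $\mathfrak S_n$ and with $Y$, and $\widehat G\,x_1=x_1G(Y)\widehat G$.

*Proof.* The commutation is immediate from (F1). Let $E_\eta\in U_\lambda$. By (F1), $x_1E_\eta\in U_{\lambda+\square}$, where the new box is in column $\eta_1+1$ and row $1+\#\{j:\eta_j>\eta_1\}$. This box contributes the factor $G$ evaluated at the $Y$-eigenvalue of $E_\eta$. ∎

Combining Lemma 1 with the last identity in (9), and then substituting $x\mapsto1-x$, gives
$$\begin{aligned}(\Theta_ux_1f)(\xi_0)&=\Big(\frac u{x_1}-D_1\Big)\big[(\Theta_uf)(\xi_0)\big],\\ (\Theta_ux_1f)(\xi_1)&=\Big(\frac u{1-x_1}+D_1\Big)\big[(\Theta_uf)(\xi_1)\big].\end{aligned} \tag{10}$$
These are a form of an identity of Brennecken and Rösler [BR, §3].

Identify $a^kF\in\Lambda[a]$ with $x_1^kF(x)$. Then $Y$ acts by a formula independent of $n$:
$$Y(a^kF)=\Big(bk\,a^k+\sum_{i=1}^kp_ia^{k-i}+\alpha\sum_{j\ge1}j\,a^{k+j}\partial_{p_j}\Big)F. \tag{11}$$
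This is the edge-adding operator of [CD, BCD]. Put $\operatorname{Tr}(a^kF)=p_kF$, with $p_0=n$. Lemma 1 and symmetrization give
$$\widehat G(p_kF)=\operatorname{Tr}\big[(aG(Y))^k\,\widehat GF\big]\qquad(k\ge1). \tag{12}$$
This holds for every $n$, hence in $\Lambda$. It is the decomposition equation of [CD].

## 3. Integration by parts

Let $z$ be a real Möbius function without a pole in $(0,1)$. The points $z_i=z(x_i)$ have density proportional to
$$\prod_i\prod_{P:\,z(P)\neq\infty}|z_i-z(P)|^{-u_P/\alpha}\prod_{i<j}|z_i-z_j|^\beta. \tag{13}$$
This is clear for affine $z$. For $z=1/(x-e)$, the factor $|z_i|$ appears with exponent $(u_0+u_1)/\alpha-2(n-1)/\alpha-2$, which equals $-u_\infty/\alpha$ by (1).

**Lemma 2.** Let $\phi,\chi,\Psi\in\mathcal R$ with $\Psi$ symmetric, and let $F\in\Lambda$. Then
$$\mathbb E\Big[(D_1\phi)\chi+\phi D_1\chi+\Big(\frac{u_1}{1-x_1}-\frac{u_0}{x_1}\Big)\phi\chi\Big]=0, \tag{14}$$
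$$\mathbb E\big[\Psi\,x_1(u_\infty+Y)\phi\big]=\mathbb E\big[\Psi\,(m_0+Y)\phi+\alpha x_1(1-x_1)\phi\,\partial_1\Psi\big], \tag{15}$$
$$\mathbb E\big[(\Theta_{u_\infty}F)(x)\big]=\mathcal B_{m_0}(F). \tag{16}$$
The same identities hold in each coordinate $\xi_{PR}$, with the indices $(\infty,1,0)$ replaced by $(P,Q,R)$.

*Proof.* Let $w$ be the density. In (14), the terms containing $s_{1j}$ are
$$-\frac{(s_{1j}\phi)\chi+\phi\,s_{1j}\chi}{x_1-x_j}.$$
This is integrable against $w$ because $\beta>0$. It is odd under $s_{1j}$, so its mean is zero. The remaining terms add up to $\alpha w^{-1}\partial_1(w\phi\chi)$, whose mean vanishes for large $c,d$.

By (13), the same argument applies in each coordinate $\xi_{PR}$. The ends of the interval, finite or infinite, are the images of $0$ and $1$, where the density vanishes to high order. The rest of the proof uses only (1) and (14), so it also holds in each coordinate.

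Apply (14) to the pair $x_1(1-x_1)\phi$ and $\Psi$. Using $D_1x_1=n+b+Y$, we get
$$\mathbb E\Big[\Psi\big\{(m_0+Y)\phi-(n+b-u_0-u_1+Y)x_1\phi\big\}+\alpha x_1(1-x_1)\phi\,\partial_1\Psi\Big]=0.$$
By (9) and the symmetry of $\Psi$, we may replace $Yx_1\phi$ by $x_1(n+b+Y)\phi$ under the expectation. Now (1) gives (15).

Finally, consider the two functionals on polynomials
$$f\mapsto\mathbb E[\Theta_{u_\infty}f],\qquad f\mapsto(\Theta_{m_0}f)(1,\dots,1).$$
Both are $\mathfrak S_n$-invariant and send $1$ to $1$. Both satisfy $L(x_1f)=L((m_0+Y)f)$, by Lemma 1 and by (15) with $\Psi=1$. They therefore agree, by induction on the degree. This proves (16), which is Kadell's formula. ∎

## 4. Proof of Theorem B

### 4.1 The formula

By the last sentence of Lemma 2, we may take $(P,Q,R)=(0,1,\infty)$. For polynomials $f,g$ put
$$L(f,g)=\mathbb E\big[(\Theta_{u_0}f)(\xi_0)\,(\Theta_{u_1}g)(\xi_1)\big].$$
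By (10), identity (14) says exactly that $L(x_1f,g)=L(f,x_1g)$. By symmetry the same holds for every $x_i$, so
$$L(f,g)=L(fg,1).$$
This step is an algebraic counterpart of the convolution of Riesz distributions [FK, Br].

For $F,F'\in\Lambda$, formula (16) in the coordinate $1/x$ gives $L(FF',1)=\mathcal B_{m_\infty}(FF')$. Thus, for any ordering $(P,Q,R)$,
$$\mathbb E\big[F(\xi_{PR})F'(\xi_{QR})\big]=\mathcal B_{m_R}\big(\Theta_{u_P}^{-1}F\cdot\Theta_{u_Q}^{-1}F'\big). \tag{17}$$
On power sums this is (5).

### 4.2 Positivity

Extend the weight by $\operatorname{wt}b=\operatorname{wt}p_k=1$, $\operatorname{wt}\alpha=2$ and $\operatorname{wt}a=0$. Call an expression *positive* if it is given by a series in $\alpha,b,n,m_R,v_P,v_Q,p_1,p_2,\dots$ with coefficients in $\mathbb Z_{\ge0}$. By (11), $Y$ and $\operatorname{Tr}$ preserve positivity and raise the weight by $1$.

For a unital linear map $\Phi$ between commutative algebras, let $\kappa^\Phi(X_1,\dots,X_\ell)$ be the coefficient of $\tau_1\cdots\tau_\ell$ in $\log\Phi(e^{\sum\tau_jX_j})$.

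Let $G$ be either $m_R+t$, with $\epsilon=1$, or $-1/(u_P+t)=v_P/(1-v_Pt)$, with $\epsilon=-1$. The same argument applies with $Q$ in place of $P$.

**Claim.** The expression $\alpha^{1-\ell}\kappa^{\widehat G}(p_{k_1},\dots,p_{k_\ell})$ is positive of weight $2-\ell+\epsilon\sum k_j$.

Write $\widehat G\exp(\sum\tau_jp_{k_j}/\alpha)=e^{H/\alpha}$. The expression in the claim is the coefficient of $\tau_1\cdots\tau_\ell$ in $H$. By (11) and (12),
$$\partial_{\tau_1}H=\operatorname{Tr}\Big[\Big(a\,G\Big(Y+\sum_jj\,a^j\frac{\partial H}{\partial p_j}\Big)\Big)^{k_1}1\Big].$$
The coefficient of $\tau_2\cdots\tau_\ell$ on the right involves only coefficients of $H$ with fewer $\tau$'s. The equation is homogeneous if $\operatorname{wt}H=2$ and $\operatorname{wt}\tau_j=1-\epsilon k_j$. The claim follows by induction on $\ell$. The only infinite sums are geometric series in $v_PY$ on finite-dimensional spaces, and they converge absolutely for small $v_P$.

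By (17), the expectation in Theorem B is $\mathcal B_{m_R}\circ\Phi$, where
$$\Phi(F\otimes F')=\widehat G_PF\cdot\widehat G_QF',\qquad G_P=-1/(u_P+t).$$
Cumulants of $\Phi$ that involve both tensor factors vanish. The others are covered by the claim, as are the cumulants of $\mathcal B_{m_R}=\mathrm{ev}_n\Theta_{m_R}$. Composing the generating series gives
$$\kappa(X_1,\dots,X_\ell)=\sum_\pi\kappa^{\mathcal B_{m_R}}\big(\kappa^\Phi(X_B):B\in\pi\big),$$
where $\pi$ runs over the set partitions of $\{1,\dots,\ell\}$.

Suppose $\pi$ has $s$ blocks. The inner cumulants supply a factor $\alpha^{\ell-s}$. Expand them in monomials in the $p_k$. By the Leonov–Shiryaev formula [LS], a cumulant of $s$ monomials is a sum of products of cumulants of their factors. The sum runs over the set partitions of the factors that connect the $s$ monomials. The blocks $B'$ of such a partition satisfy $\sum(|B'|-1)\ge s-1$, so they supply at least $\alpha^{s-1}$.

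Hence $\kappa$ is $\alpha^{\ell-1}$ times a positive expression. Its total weight is $\ell-\sum k_j+\sum k_j=\ell$, which gives the weight of $W_{i,j}$. Its degree in $n$ and $m_R$ is bounded, so homogeneity forces each $W_{i,j}$ to be a polynomial. ∎

## 5. Proof of Theorem A

Let $\rho_m$ be the involutive automorphism of $\Lambda$ given by
$$p_k\mapsto m+\sum_{j=1}^k(-1)^j\binom kjp_j.$$
In $m$ variables it is the substitution $x\mapsto1-x$. Since $\rho_up_k=\rho_mp_k+u-m$, we have
$$\rho_m\rho_u=\Gamma_{u-m}. \tag{18}$$

**Lemma 3.** Identically in $n,m,u$:

(i) $\Theta_m\Theta_u^{-1}\rho_m=\rho_u\Theta_m\Theta_u^{-1}$;

(ii) $\mathcal B_m(FF')=\langle\rho_m\Theta_nF,\ \rho_n\Theta_mF'\rangle$.

*Proof.* In bounded degree, all identities below are polynomial in $n$ and $m$. So we may take both to be large integers.

(i) Let $\delta=\sum_i\partial_i$, so that $p_1(D)=\alpha\delta$. By (F2),
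$$\langle\Theta_n(p_1F),F'\rangle=\alpha\langle\Theta_nF,\delta F'\rangle .$$
The adjoint of multiplication by $p_1$ is $\alpha\partial_{p_1}$. Hence $\partial_{p_1}\Theta_n=\Theta_n\delta$. Since $\rho_n=(-1)^{\deg}e^\delta$, we obtain
$$\Theta_n\rho_n=(-1)^{\deg}e^{\partial_{p_1}}\Theta_n.$$
Thus $\Theta_n\rho_n\Theta_n^{-1}$ does not depend on the parameter $n$, which is (i).

(ii) Let $w=\prod_i(1-x_i)^{-m/\alpha}$ and $K=\rho_n\Theta_mF'$. By (10), $f(D)w=w\cdot(\Theta_mf)(\xi_1)$ for every polynomial $f$. Also $\xi_1=1-\frac x{x-1}$. By (F2),
$$\mathcal B_m(FF')=F(D)F'(D)w\big|_{x=0}=\Big\langle\Theta_nF,\ w\cdot K\Big(\frac x{x-1}\Big)\Big\rangle .$$
The reproducing kernel of the scalar product satisfies
$$\prod_{i\le n,\,j\le m}\big(1-x_i(1-y_j)\big)^{-1/\alpha}=w\prod_{i\le n,\,j\le m}\Big(1-\frac{x_i}{x_i-1}\,y_j\Big)^{-1/\alpha}.$$
This says that $K\mapsto w\cdot K(x/(x-1))$ is the adjoint of $\rho_m$, and (ii) follows. ∎

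We have $F(x)=(\rho_nF)(\xi_{\infty1})$ and $F'(1/x)=(\rho_nF')(\xi_{01})$. By (17) and Lemma 3(ii),
$$\mathbb E\big[F(x)F'(1/x)\big]=\big\langle\rho_{m_1}\Theta_n\Theta_{u_\infty}^{-1}\rho_nF,\ \ \rho_n\Theta_{m_1}\Theta_{u_0}^{-1}\rho_nF'\big\rangle .$$
This expression does not contain $\Theta_n^{-1}$, which proves the assertion about poles. Treating $n$ as an indeterminate, Lemma 3(i) gives
$$\rho_{m_1}\Theta_n\Theta_{u_\infty}^{-1}\rho_n=\rho_{m_1}\rho_{u_\infty}\Theta_n\Theta_{u_\infty}^{-1},$$
$$\rho_n(\Theta_{m_1}\Theta_n^{-1})(\Theta_n\Theta_{u_0}^{-1})\rho_n=\Theta_{m_1}\Theta_n^{-1}\,\rho_{m_1}\rho_{u_0}\,\Theta_n\Theta_{u_0}^{-1}.$$
By (18) and (1), $\rho_{m_1}\rho_{u_\infty}=\Gamma_{m_0}$ and $\rho_{m_1}\rho_{u_0}=\Gamma_{m_\infty}$. This proves (3). Formula (4) follows from
$$\Gamma_mp_\lambda=\sum_{\sigma\cup\nu=\lambda}\frac{z_\lambda}{z_\sigma z_\nu}\,m^{\ell(\sigma)}p_\nu.\qquad∎$$

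**Corollary (Laguerre ensemble).** For all $\beta>0$,
$$\mathbb E\big[F(y)F'(1/y)\big]=\big\langle\Gamma_{m_0}\Theta_nF,\ \Theta_n^{-1}e^{-\partial_{p_1}}\Theta_n\Theta_{u_0}^{-1}F'\big\rangle.$$

*Proof.* Put $y=d\cdot x$ in (3) and let $d\to\infty$. The left side converges by dominated convergence. On the right, $d^{\deg}\Theta_{u_\infty}^{-1}$ and $d^{-\deg}\Theta_{m_1}$ tend to the identity. The map $d^{\deg}\Gamma_{m_\infty}d^{-\deg}$ sends $p_k$ to $p_k+m_\infty d^{-k}$, which tends to $p_k-\delta_{k1}$. ∎

**Remark.** Dilations and $x\mapsto1-x$ generate the affine group. So (16) and Lemma 3(i) also give, for every $\beta$,
$$\mathbb E\,F\big(y+(y'-y)x\big)=\big(\Theta_n\Theta_{u_\infty}^{-1}F\big)\big|_{p_k=m_1y^k+m_0y'^k}.$$
The case $\beta=2$ is the general-interval formula of [Su].

## 6. Proof of Theorem C

Define a linear form on $\Lambda^{\otimes3}$ by
$$V(F_0\otimes F_1\otimes F_\infty)=\mathbb E\prod_P(\Theta_{u_P}F_P)(\xi_P),$$
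and let $V_{\mu^0\mu^1\mu^\infty}$ be its values on power sums. Then (7) holds, and it remains to compute $V$.

### 6.1 All β

On $\Lambda[a_0]\otimes\Lambda[a_1]\otimes\Lambda[a_\infty]$ define
$$[f_0\otimes f_1\otimes f_\infty]=n\,\mathbb E\prod_P(\Theta_{u_P}f_P)(\xi_P).$$
Let $p^P_k$ and $Y_P$ denote $p_k$ and the operator (11) in the factor $P$. Put $p_0^P=n$ and $N_P=u_P+Y_P$. The rules are:

- **(R0)** $[a_P^kF]=V(p_k^PF)$ for $F\in\Lambda^{\otimes3}$ and $k\ge0$.
- **(R1)** $[a_\infty a_0f]=[N_\infty N_0f]$.
- **(R2)** $[a_\infty a_1f]=[N_\infty(a_1-N_1)f]$.
- **(R3)** If $f$ involves neither $a_0$ nor $a_1$, then
$$[a_\infty f]=\Big[\Big(m_0+Y_\infty+(N_0a_0^{-1}-1)Y_0+(1-N_1a_1^{-1})Y_1\Big)f\Big].$$

In (R3), $Y_0f$ is divisible by $a_0$ and $Y_1f$ by $a_1$, by (11).

Rule (R0) is $\mathfrak S_n$-invariance. By Lemma 1, replacing $a_Pf$ by $N_Pf$ divides the integrand by $\xi_P(x_1)$. So (R1) and (R2) express the identities $\xi_\infty\xi_0=1$ and $\xi_\infty\xi_1=\xi_1-1$.

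For (R3), let $f=F_0\otimes F_1\otimes f_\infty$. Apply (15) with $\phi=\Theta_{u_\infty}f_\infty$ and $\Psi=\psi_0(\xi_0)\psi_1(\xi_1)$, where $\psi_P=\Theta_{u_P}F_P$. By Lemma 1, the left side is $[a_\infty f]/n$. On symmetric polynomials $Y=\alpha x_1\partial_1$, so
$$\alpha x_1(1-x_1)\,\partial_1\big[\psi_0(\xi_0)\big]=(x_1-1)\,(Y\psi_0)(\xi_0),$$
$$\alpha x_1(1-x_1)\,\partial_1\big[\psi_1(\xi_1)\big]=x_1\,(Y\psi_1)(\xi_1).$$
Since $x-1=\xi_0^{-1}-1$ and $x=1-\xi_1^{-1}$, this gives (R3).

Now consider a monomial not divisible by $a_0a_1$.

- If it contains $a_\infty$, exactly one of (R1)–(R3) applies. The result is a combination of monomials not divisible by $a_0a_1$, whose degree in the factor $\infty$ is lower by one.
- If it does not contain $a_\infty$, (R0) turns its bracket into a value of $V$. If some $p^\infty_k$ with $k\ge1$ occurs, (R0) turns that value into a bracket containing $a_\infty^k$, and we continue.
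- If no such $p_k^\infty$ occurs, (17) gives $V(F_0\otimes F_1\otimes1)=\mathcal B_{m_\infty}(F_0F_1)$.

The procedure therefore ends after $|\mu^\infty|$ rounds. All coefficients in the rules lie in $\mathbb Z[b,n,c,d]$. So does $\mathcal B_{m_\infty}(p_\lambda)$, by (12). This proves (a).

For example, (R3) gives
$$V_{(1)(1)(1)}=n^2m_\infty(nm_0m_\infty+\alpha m_1).$$
For $n=1$ this equals $u_0u_\infty m_\infty$, in agreement with $\mathbb E[1/(1-x)]=m_\infty/u_1$.

### 6.2 The cases β = 1, 2

Here $V$ is defined with $1/(z-y_P)$ in place of $\xi_P$. Let $Z$ and $T_P$ be $n\times n$ matrices, real symmetric if $\beta=1$ and complex Hermitian if $\beta=2$. Take $T_P=y_P+\varepsilon_P$ with $\varepsilon_P$ small. We use the classical star–triangle relation
$$I(T):=\int_{T_0<Z<T_1}\prod_P|\det(Z-T_P)|^{-u_P/\alpha}\,dZ=\text{const}\cdot\prod_{\{P,Q\}}|\det(T_P-T_Q)|^{-m_R/\alpha}. \tag{19}$$

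To prove it, put $Z'=(T_\infty-Z)^{-1}$ and $T_P'=(T_\infty-T_P)^{-1}$ for $P=0,1$. Then
$$Z'-T_P'=Z'(Z-T_P)T_P',\qquad dZ=(\det Z')^{-2(n+b)/\alpha}\,dZ'.$$
By (1) the powers of $\det Z'$ cancel, and $I(T)$ becomes
$$(\det T_0')^{u_0/\alpha}(\det T_1')^{u_1/\alpha}\int_{T_0'<Z'<T_1'}\det(Z'-T_0')^{-u_0/\alpha}\det(T_1'-Z')^{-u_1/\alpha}\,dZ'.$$
Put $S=T_1'-T_0'$. The substitution $Z'=T_0'+S^{1/2}US^{1/2}$ shows that the integral is a constant times $(\det S)^{-m_\infty/\alpha}$. Since $\det S=\det T_0'\det T_1'\det(T_1-T_0)$, relation (19) follows from (1).

Let $F(\alpha\partial_T)$ be the constant-coefficient operator with eigenvalue $F(A)$ on $e^{\operatorname{tr}(TA)/\alpha}$. The Laplace transform of zonal and Schur polynomials [FK, Chapters VII and XI] is
$$\int_{A>0}e^{-\operatorname{tr}(SA)/\alpha}F(A)(\det A)^{(u-n-b)/\alpha}\,dA=\text{const}_u\cdot(\det S)^{-u/\alpha}(\Theta_uF)(S^{-1}),$$
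for $S>0$ and $u>n-1$. It implies
$$F(\alpha\partial_T)\,|\det(Z-T)|^{-u/\alpha}=(\Theta_uF)\big((Z-T)^{-1}\big)\,|\det(Z-T)|^{-u/\alpha}.$$
After division by the power of the determinant, both sides are rational in $u$ and $Z-T$. So this holds for all $u$ and all invertible $Z-T$.

Apply $\prod_PF_P(\alpha\partial_{T_P})$ to $I(T)/I(y)$ at $\varepsilon=0$. For large $c,d$, the integrand extended by zero has enough continuous derivatives to differentiate under the integral. By Weyl's integration formula and (13), the result is $V(F_0\otimes F_1\otimes F_\infty)$.

On the other hand, (19) gives
$$\frac{I(T)}{I(y)}=\prod_R\det\Big(1-\sum_P\omega_{PR}\,\varepsilon_P\Big)^{-m_R/\alpha}.$$
The derivatives of this product at $0$ are polynomials in $m_0,m_1,m_\infty$. We may therefore compute them for arbitrary positive integers $m_R$.

Let $X$ be an $n\times\sum m_R$ standard real or complex Gaussian matrix. Let $\Omega_P$ be diagonal, with $\omega_{PR}$ repeated $m_R$ times. The product then equals the Gaussian mean of $\exp\big(\sum_P\operatorname{tr}(\varepsilon_PX\Omega_PX^*)/\alpha\big)$. So $V_{\mu^0\mu^1\mu^\infty}$ is the polynomial in the $m_R$ that gives the Gaussian mean of $\prod_Pp_{\mu^P}(X\Omega_PX^*)$.

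Represent each trace of degree $k$ by a $2k$-gon. Its sides are entries of $X$, its black vertices are row indices, and its white vertices are column indices. Wick's formula then gives (8). ∎

## 7. Proof of Theorem D

The functions $1$ and $\xi_P^k$, $k\ge1$, form a $\mathbb Z$-basis of $\mathbb Z[x,1/x,1/(1-x)]$. A constant entry gives $\kappa(\operatorname{tr}1)=n$ if $\ell=1$, and $0$ otherwise. So let $f_j=\xi_{P_j}^{k_j}$, and put $K=\alpha^{1-\ell}\kappa$. We use induction on the *order* $N=\sum k_j$.

Work in the coordinate $z=\xi_{P_1}$, with pole $P$ and zero $R$. Write $k=k_1$ and $q_i=\operatorname{tr}z^i$. Identity (15) with $\phi=z_1^{k-1}$ becomes
$$\begin{aligned}&\mathbb E\Big[\Big((u_P+b(k-1))q_k+\sum_{i=1}^{k-1}q_iq_{k-i}\Big)\Psi\Big]\\&\quad=\mathbb E\Big[\Big((m_R+b(k-1))q_{k-1}+\sum_{i=1}^{k-1}q_iq_{k-1-i}+\alpha\sum_rz_r^k(1-z_r)\partial_{z_r}\Big)\Psi\Big].\end{aligned} \tag{20}$$
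Take the formal series $\Psi=\exp\sum_{j\ge2}\tau_j\operatorname{tr}f_j$. Divide by $\mathbb E\Psi$ and extract the coefficient of $\tau_2\cdots\tau_\ell$. With $\mathbf f=(\operatorname{tr}f_j)_{j\ge2}$, this gives
$$\begin{aligned}u_PK(q_k,\mathbf f)={}&-b(k-1)K(q_k,\mathbf f)-\alpha\sum_{i=1}^{k-1}K(q_i,q_{k-i},\mathbf f)\\&+\sum_{j\ge2}K\Big(\operatorname{tr}\Big[z^k(1-z)\frac{df_j}{dz}\Big],\mathbf f\setminus j\Big)+\cdots .\end{aligned}$$
The dots are a polynomial over $\mathbb Z[\alpha,b,n,m_R]$ in values of $K$ of order less than $N$. The function $z^k(1-z)\,df_j/dz$ is an integer combination of basis functions with exponent at most $k+k_j$. The equation is homogeneous when $u_P$ has weight $1$ and a value of $K$ with $\ell$ entries has weight $2-\ell$.

Hence the finite vector $\mathbf K$ of values of order $N$ satisfies
$$\mathbf K=A\mathbf K+\mathbf r,$$
where $\mathbf r$ has the required form by induction. Each entry of $A$ is an integer multiple of one of:

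- $v_Pb$, when $\ell$ is unchanged;
- $v_P\alpha$, when $\ell$ increases by one;
- $v_P$, when $\ell$ decreases by one.

For large $|u_P|$ we have $\mathbf K=\sum_sA^s\mathbf r$. Since $1\le\ell\le N$, only $s\le2i+j+N$ contributes to the coefficient of $\alpha^ib^j$. That coefficient is therefore an integer polynomial of the stated weight.

For the Laguerre ensemble, put $y=d\cdot x$ and let $d\to\infty$ in (20), first with $z=x$ and then with $z=1/x$. With $q_i=\operatorname{tr}y^i$ and $k\ge1$, we get
$$\mathbb E[q_k\Psi]=\mathbb E\Big[\Big((m_0+b(k-1))q_{k-1}+\sum_{i=1}^{k-1}q_iq_{k-1-i}+\alpha\sum_ry_r^k\partial_{y_r}\Big)\Psi\Big],$$
$$\mathbb E\Big[\Big((u_0+b(k-1))q_{-k}+\sum_{i=1}^{k-1}q_{-i}q_{i-k}\Big)\Psi\Big]=\mathbb E\Big[\Big(-q_{1-k}+\alpha\sum_ry_r^{1-k}\partial_{y_r}\Big)\Psi\Big].$$
Their cumulant forms are homogeneous when $K$ has weight $2-\ell+\sum k_j$. If some exponent is positive, the first equation lowers $\sum|k_j|$. If all are negative, the second gives a linear system of the type just solved. Induction on $\sum|k_j|$ completes the proof. ∎
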